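\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\F}{{\bf F}}
\newcommand{\PP}{{\bf P}^1}
\newcommand{\UU}{{\cal U}}
\newcommand{\pf}{\noindent{\em Proof: }}
\begin{document}
\title{A converse to the section conjecture over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be an infinite perfect field, not algebraically closed, with only
finitely many extensions of each degree. Koenigsmann showed that the
birational section conjecture is true if $K$ is $\R$ or a finite extension
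of $\Q_p$. For the latter fields a proof of Grothendieck's original
conjecture has recently been announced.

We prove that there are no further examples. If a single curve over $K$
with infinitely many rational points satisfies the birational conjecture,
then $K$ is {\em isomorphic} to $\R$ or to a finite extension of some
$\Q_p$. If Grothendieck's conjecture holds over $K$, then $K$ is a finite
extension of some $\Q_p$. When $K^\times$ has no non-trivial divisible
elements, the existence half of the conjecture for
$\PP\setminus\{0,1,\infty\}$ suffices for this conclusion. No valuation,
ordering, topology or largeness property of $K$ is assumed.

We also prove a converse to Pop's minimalistic theorem, and show that even
the weak conjectures fail over local fields of positive characteristic.
The conjectures over number fields are not settled here.
\end{abstract}
\tableofcontents

\section{Introduction}
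\subsection{Sections and rational points}
Curves are smooth and geometrically connected. In Sections 1 and 2 the base
field $K$ is perfect. (With the conventions of [Ko], an arbitrary field is
treated by passing to its perfect hull.) We write $G_K$ for the absolute
Galois group of $K$. A {\bf $p$-adic field} is a finite extension of $\Q_p$
for some prime $p$.

Let $X$ be a complete curve over $K$ and let $M/K(X)$ be a Galois extension
containing $\overline K$. A continuous section $s$ of
$$Gal(M/K(X))\longrightarrow G_K$$
is {\bf geometric} if $s(G_K)$ lies in a decomposition subgroup of some point
of $X(K)$. For $M=K(X)^{sep}$ the group on the left is $G_{K(X)}$. If $M$ is
the maximal extension unramified over a dense open $U\subseteq X$, it is
$\pi_1(U)$, and the geometric sections are those belonging to rational
points or to rational cusps of $U$.

\begin{definition}
Following {\rm [Ko]}, we consider two properties of a complete curve $X/K$.
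\begin{itemize}
\item ${\bf SP}(X/K)$: the natural map from $X(K)$ to the set of sections of
$\pi_1(X)\to G_K$ modulo $\pi_1(X_{\overline K})$-conjugation is bijective.
\item ${\bf BSP}(X/K)$: every section of $G_{K(X)}\to G_K$ is geometric.
\end{itemize}
\end{definition}

Grothendieck conjectured ${\bf SP}(X/K)$ for curves of genus $>1$ over
finitely generated extensions of $\Q$. The birational section conjecture
predicts ${\bf BSP}(X/K)$ for all complete curves over such fields.

We shall use the following standard criterion (compare [Ko], Lemma 1.7,
which goes back to Tamagawa).

\begin{observation}\label{place}
If the fixed field $F\subseteq M$ of $s(G_K)$ has a $K$-rational place, then
$s$ is geometric.
\end{observation}
\pf Prolong the place to $M$, where its residue field is $\overline K$. Its
decomposition group in $Gal(M/F)=s(G_K)$ maps onto $G_K$, and is therefore
all of $s(G_K)$. $\Box$

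\subsection{Earlier work}
Koenigsmann proved ${\bf BSP}(X/K)$ for all $X$ when $K$ is $\R$ or a
$p$-adic field. He also proved that no other real closed or $p$-adically
closed field has this property ([Ko], Proposition 2.4). Pop showed that over
$p$-adic fields very small quotients of the Galois groups suffice ([Po]).
A proof of ${\bf SP}(X/K)$ for curves of genus $>1$ over $p$-adic fields
was announced in 2026 ([OA]). For results over number fields see [St], [Ste]
and [Zh].

In the negative direction, both properties fail for every curve with a
rational point over a countable large field with non-trivial absolute
Galois group ([Ko], Proposition 3.1). The injectivity in ${\bf SP}$, on the
other hand, holds over many fields with finitely generated absolute Galois
group ([JP]).

These negative results start from arithmetic information on $K$: a
valuation, an ordering, or countability and largeness. We ask whether the
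section properties alone can force a field to be local.

\subsection{The main theorem}
A profinite group is {\bf small} if it has only finitely many open subgroups
of each index. Finitely generated groups are small. So the fields with small
absolute Galois group include $\R$, the $p$-adic fields, the pseudofinite
fields, and the fixed field of any finite set of automorphisms of an
algebraically closed field. It is not known whether all infinite fields of
this kind are large (see [JK] and [CFTY], Section 5).

\begin{theorem}\label{main}
Let $K$ be an infinite perfect field such that $G_K$ is small and
non-trivial.

\smallskip\noindent
{\rm (A)} The following are equivalent:
\begin{enumerate}
\item ${\bf BSP}(X/K)$ holds for one complete curve $X$ with $X(K)$ infinite.
\item ${\bf BSP}(X/K)$ holds for all complete curves $X$.
\item $K$ is isomorphic to $\R$ or to a $p$-adic field.
\end{enumerate}
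{\rm (B)} The following are equivalent:
\begin{enumerate}
\item ${\bf SP}(X/K)$ holds for all complete curves $X$ of genus $>1$.
\item $\bigcap_n K^{\times n}=\{1\}$, and every section of
$\pi_1(\PP_K\setminus\{0,1,\infty\})\to G_K$ is geometric.
\item $K$ is isomorphic to a $p$-adic field.
\end{enumerate}
\end{theorem}

The implications starting from condition 3 come from [Ko] in (A), and from
the preprint [OA] in (B). The new implications are those ending in
condition 3. Their proofs use neither of these two results.

The idea is as follows. Smallness turns each non-principal ultrafilter on
the rational points into a section. If that section is geometric, the
ultrafilter converges. This produces a locally compact topology on $K$, and
a theorem of Ellis makes it a field topology. Both the topology used for (A)
and the use of Ellis's theorem to recognize local fields are due to Johnson,
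Tran, Walsberg and Ye ([JTWY]). Our contribution is the passage from sections
to compactness. For (B2) this needs a combinatorial argument, because one
fundamental group sees only three points of the line at a time.

The theorem gives a complete answer for small Galois groups. It falls short
of the central problem of the subject: the absolute Galois group of a number
field is not small, and our method says nothing about it.

\section{Fields with small absolute Galois group}
We quote two classical results.

\begin{fact}[{[El]}]\label{Ellis}
A group with a locally compact Hausdorff topology for which all left and
right translations are continuous is a topological group.
\end{fact}

\begin{fact}[{[We], Chapter I}]\label{Weil}
A non-discrete locally compact Hausdorff topological field is a {\bf local
field}, i.e. it is isomorphic to $\R$, to $\C$, to a $p$-adic field or to
some $\F_q((u))$.
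\end{fact}

\begin{lemma}[{cf. [JTWY]}]\label{recognize}
Let $K$ be any infinite field. Each of the following implies that $K$ is a
local field.
\begin{enumerate}
\item $K$ has a non-discrete locally compact Hausdorff topology for which
all maps $x\mapsto ax+b$ are continuous.
\item $\PP(K)$ has a compact Hausdorff topology invariant under $PGL_2(K)$.
\end{enumerate}
\end{lemma}
\pf 1. By Fact \ref{Ellis}, both $(K,+)$ and the open subset $K^\times$,
with its multiplication, are topological groups. Given $x_0,y_0\in K$,
choose $a\neq -x_0$ and $b\neq -y_0$. The identity
$$xy=(x+a)(y+b)-bx-ay-ab$$
shows that multiplication is continuous at $(x_0,y_0)$. So Fact \ref{Weil}
applies.

2. An infinite compact space has a non-isolated point. By transitivity, no
point of $\PP(K)$ is isolated. Now apply 1 to the open subset $K$. $\Box$

\begin{lemma}\label{ultra}
If $G_K$ is small and $K^*$ is an ultrapower of $K$, then the restriction
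$G_{K^*}\to G_K$ is an isomorphism.
\end{lemma}
\pf This is well known. Irreducible polynomials over $K$ stay irreducible
over $K^*$, which gives surjectivity. By smallness there is, for each $n$, a
finite extension $L_n/K$ in which all polynomials of degree $n$ over $K$
split. By {\L}o\'s's theorem, all polynomials of degree $n$ over $K^*$ split
in $L_n^*=L_nK^*$. Hence $\overline KK^*$ is the algebraic closure of $K^*$,
which gives injectivity. $\Box$

\medskip
Let $X$ be a complete curve and let $\UU$ be a non-principal ultrafilter on
the set $X(K)$. Let $K^*$ be the ultrapower of $K$ with respect to $\UU$.
The identity map of $X(K)$ represents a point $z\in X(K^*)$. Since $\UU$
contains no finite set, $z$ lies in every non-empty open subset of $X$. It
therefore gives a $K$-embedding $K(X)\subseteq K^*$. If $G_K$ is small,
Lemma \ref{ultra} provides a section
$$s_\UU:\ G_K\cong G_{K^*}\longrightarrow G_{K(X)},$$
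whose image has fixed field $K(X)^{sep}\cap K^*$.

\subsection{The birational section property}
For a curve $V/K$, the {\bf \'etale-open topology} on $V(K)$ has as a basis
the sets $f(W(K))$, where $f:W\to V$ is \'etale and of finite type ([JTWY]).
Fibre products show that this is a basis and that morphisms of curves induce
continuous maps. \'Etale morphisms induce open maps. In particular, open
immersions induce open embeddings. We include a proof of the separation
property, which is also in [JTWY].

\begin{lemma}\label{Hausdorff}
If $K$ is infinite and $G_K\neq 1$, then $V(K)$ is Hausdorff.
\end{lemma}
\pf Let $x\neq y$ be in $V(K)$, and choose $t\in K(V)$ with $t(x)=0$ and
$t(y)=1$. Let $h_0\in K[T]$ be monic and irreducible of some degree $n>1$.
Let $h_1\in K[T]$ be monic of degree $n$ with $n$ distinct roots in $K$.
The polynomial $(1-t)h_0+th_1$ defines a finite \'etale cover $Z$ of an open
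set $V'\subseteq V$ containing $x$ and $y$.

For a finite \'etale $K$-scheme $A$, the scheme
${\rm Isom}_{V'}(A\times V',Z)$ is \'etale over $V'$. The image of its
$K$-points is $\{v\in V'(K)\mid Z_v\cong A\}$, so this set is open. As
$Z_x\not\cong Z_y$, we obtain disjoint neighbourhoods of $x$ and $y$. $\Box$

\begin{proposition}\label{compact}
If $G_K$ is small and ${\bf BSP}(X/K)$ holds, then $X(K)$ is quasi-compact
in the \'etale-open topology.
\end{proposition}
\pf We show that every non-principal ultrafilter $\UU$ on $X(K)$ converges.
By assumption, $s_\UU(G_K)$ lies in a decomposition group of some
$x\in X(K)$. Passing to fixed fields, we see that $K^*$ contains a
henselisation $K(X)^h$ of $K(X)$ at $x$.

Let $f:W\to X$ be \'etale, with a point $w\in W(K)$ above $x$. We must show
that $f(W(K))\in\UU$, and may assume $W$ connected. Since $w$ is unramified
over $x$ with the same residue field, $K(W)$ embeds over $K(X)$ into
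$K(X)^h\subseteq K^*$. So $z$ lifts to $W(K^*)$. By {\L}o\'s's theorem,
$f(W(K))\in\UU$. $\Box$

\medskip\noindent
{\em Proof of Theorem \ref{main} (A):}
The implication $3\Rightarrow 2$ is [Ko], Proposition 2.4. For
$2\Rightarrow 1$ take $X=\PP$.

Assume 1. By Lemma \ref{Hausdorff} and Proposition \ref{compact}, $X(K)$ is
an infinite compact Hausdorff space. So it has a non-isolated point $x$.
A local parameter $t$ at $x$ defines an \'etale morphism $t:V\to{\bf A}^1$ on
a Zariski neighbourhood $V$ of $x$. The open set $V(K)$ contains a compact
neighbourhood $C$ of $x$. As $t$ is continuous and open, $t(C)$ is a compact
neighbourhood of $0$ in $K={\bf A}^1(K)$.

Affine maps of $K$ are continuous, so $K$ is locally compact, and it is
Hausdorff by Lemma \ref{Hausdorff}. It is not discrete, since otherwise the
finite set $t^{-1}(0)$ would be open and $x$ would be isolated. By Lemma
\ref{recognize}, $K$ is a local field. It is not $\C$ because $G_K\neq 1$,
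and it is not $\F_q((u))$ because it is perfect. $\Box$

\subsection{The section property for complete curves}
The next step does not use smallness.

\begin{proposition}\label{SPBSP}
If ${\bf SP}(Y/K)$ holds for all complete curves $Y$ of genus $>1$, then
${\bf BSP}(X/K)$ holds for all complete curves $X$.
\end{proposition}
\pf Let $s$ be a section of $G_{K(X)}\to G_K$, and let $F$ be the fixed field
of its image. Then $F/K$ is regular and $F\overline K=K(X)^{sep}$. So $F$ is
the directed union of function fields $K(Y)$ of complete curves $Y$, finite
and separable over $X$. Those of genus $>1$ are cofinal, because
$X_{\overline K}$ has a separable cover of genus $>1$.

For each such $Y$ we have $s(G_K)\subseteq G_{K(Y)}$, so $s$ induces a
section of $\pi_1(Y)\to G_K$. It belongs to a unique point $y_Y\in Y(K)$.
By uniqueness, each transition map $Y'\to Y$ sends $y_{Y'}$ to $y_Y$. These
points define a $K$-rational place of $F$, and Observation \ref{place}
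applies. $\Box$

\medskip\noindent
{\em Proof of Theorem \ref{main} (B), $1\Leftrightarrow 3$:}
Under condition 1, Proposition \ref{SPBSP} and part (A) show that $K$ is $\R$
or $p$-adic. Over $\R$ injectivity fails, since points in the same connected
component of $X(\R)$ have conjugate sections. The converse is the main
theorem of [OA]. $\Box$

\subsection{The line minus three points}
In this subsection we assume condition (B2) until further notice. Fix a
non-principal ultrafilter $\UU$ on $\PP(K)$, with $K^*$ and
$z\in K^*\setminus K$ as above. For non-zero $u,v\in K^*$ write $u\sim v$ if
$u/v$ is an $n$-th power in $K^*$ for every $n$. An element of $K$ is an
$n$-th power in $K^*$ only if it is one in $K$. Hence
\begin{equation}\label{faithful}
u,v\in K^\times\mbox{ and }u\sim v\quad\Longrightarrow\quad u=v.
\end{equation}

\begin{lemma}\label{triple}
For each three-element set $T\subseteq\PP(K)$ there is a point
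$y_T\in\PP(K)$ such that $g(z)\sim g(y_T)$ for all $g\in K(t)^\times$ with
divisor supported in $T\setminus\{y_T\}$.
\end{lemma}
\pf The curve $U=\PP\setminus T$ is isomorphic to
$\PP\setminus\{0,1,\infty\}$. So the image of $s_\UU$ in $\pi_1(U)$ lies in a
decomposition group $D$ of some $y_T\in\PP(K)$.

Let $g$ be as stated and let $n$ be invertible in $K$. The $n$-th roots of
$g/g(y_T)$ generate an extension which is unramified over $U$. By Hensel's
lemma, one of these roots is fixed by $D$. It is then fixed by $s_\UU(G_K)$,
and so lies in $K^*$. Since $K^*$ is perfect, $g(z)/g(y_T)$ is an $n$-th
power for all $n$. $\Box$

\medskip
The lemma gives no relation between the points $y_T$ for different $T$, and
$y_T$ may be a cusp. The next proposition shows that a single point works
for all functions of degree one.

\begin{proposition}\label{vote}
There is a point $x\in\PP(K)$ such that $g(z)\sim g(x)$ for every
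$g\in K(t)$ of degree $1$ with $g(x)\neq 0,\infty$.
\end{proposition}
\pf For distinct $b,c\in\PP(K)$ let $g_{bc}$ be a function with divisor
$(b)-(c)$. Say that the pair $\{b,c\}$ {\em points to}
$y\in\PP(K)\setminus\{b,c\}$ if
$$g_{bc}(z)\sim g_{bc}(y).$$
This does not depend on the order of $b$ and $c$ or on the choice of
$g_{bc}$. By (\ref{faithful}) and the injectivity of $g_{bc}$, a pair points
to at most one $y$.

Fix a choice of $y_T$ for each triple $T$. Call $T$ {\em good} if
$y_T\notin T$, and {\em bad} otherwise. If $T$ is good, all three of its
pairs point to $y_T$. If $T$ is bad, the pair $T\setminus\{y_T\}$ points to
$y_T$, and so determines $T$. Thus
\begin{equation}\label{inj}
T\mapsto T\setminus\{y_T\}\quad\mbox{is injective on the set of bad triples.}
\end{equation}

Six points have $20$ triples but only $15$ pairs. By (\ref{inj}), their
triples cannot all be bad. Ramsey's theorem therefore gives an infinite set
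$B\subseteq\PP(K)$ all of whose triples are good. Two distinct pairs in $B$
with a common element lie in a good triple, so they point to the same point.
Hence all pairs in $B$ point to one point $x$. In particular $x\notin B$.

Now let $b\in\PP(K)\setminus(B\cup\{x\})$. Choose distinct
$c_1,\ldots,c_4\in B$ and consider the six triples $T=\{b,c_i,c_j\}$ with
$i<j$. If $T$ is bad then $y_T\neq b$, because $\{c_i,c_j\}$ points to $x$.
So $T\setminus\{y_T\}$ is one of the four pairs $\{b,c_k\}$. By (\ref{inj}),
at least one of the six triples is good. For that triple $y_T=x$. Hence
$\{b,c_i\}$ points to $x$ for some $i$.

The functions $g$ with $g(x)\neq 0,\infty$ and $g(z)\sim g(x)$ form a
multiplicative group containing $K^\times$. It contains $g_{cc'}$ for all
distinct $c,c'\in B$. For each $b\notin B\cup\{x\}$ it contains some $g_{bc}$
with $c\in B$. Therefore it contains $g_{bb'}$ for all distinct
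$b,b'\neq x$. $\Box$

\medskip\noindent
{\em Proof of Theorem \ref{main} (B), $2\Leftrightarrow 3$:}
Assume 2. Give $\PP(K)$ the topology generated by the sets
$$O(g,n)=\{y\in\PP(K)\mid g(y)\in K^{\times n}\},\qquad \deg g=1,\ n\geq 1.$$
It is invariant under $PGL_2(K)$.

It is Hausdorff. Indeed, given $y\neq y'$, choose $g$ of degree $1$ with
$g(y)=1$ and $c:=g(y')\in K^\times\setminus\{1\}$. Choose $n$ with
$c\notin K^{\times n}$. Then $O(g,n)$ and $O(g/c,n)$ are disjoint
neighbourhoods of $y$ and $y'$.

It is compact. Let $\UU$ be a non-principal ultrafilter and let $x$ be the
point of Proposition \ref{vote}. If $x\in O(g,n)$, then $g(z)$ is an $n$-th
power in $K^*$, so $O(g,n)\in\UU$. Hence $\UU$ converges to $x$.

By Lemma \ref{recognize}, $K$ is a local field. The condition
$\bigcap_nK^{\times n}=\{1\}$ excludes $\R$ and $\C$, and perfectness excludes
$\F_q((u))$.

Conversely, let $K$ be $p$-adic. Then $\bigcap_nK^{\times n}=\{1\}$. Let $s$
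be a section of $\pi_1(\PP\setminus\{0,1,\infty\})\to G_K$, and let $F$ be
the fixed field of its image. As in Proposition \ref{SPBSP}, $F$ is a
directed union of fields $K(Y)$ with $Y$ complete of genus $>1$, and $s$
induces a section of each $\pi_1(Y)\to G_K$. By [OA], the compact sets $Y(K)$
are non-empty. So their inverse limit is non-empty, and Observation
\ref{place} applies. $\Box$

\subsection{Consequences}
\begin{corollary}\label{count}
Let $K$ be as in Theorem \ref{main}, and assume that $char\,K>0$ or that
$K$ does not have cardinality $2^{\aleph_0}$. Then:
\begin{enumerate}
\item ${\bf BSP}(X/K)$ fails for every complete curve with $X(K)$ infinite.
\item ${\bf SP}(X/K)$ fails for some complete curve of genus $>1$.
\item If $\bigcap_nK^{\times n}=\{1\}$, then
$\pi_1(\PP_K\setminus\{0,1,\infty\})\to G_K$ has a section belonging neither
to a rational point nor to a cusp.
\end{enumerate}
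\end{corollary}

In contrast with [Ko], Proposition 3.1, largeness is not needed. The
corollary covers every algebraic extension of $\Q$ with non-trivial finitely
generated absolute Galois group. Part 3 applies to the Kummer-faithful fields
of this kind studied in [As].

\begin{remark}
\begin{enumerate}
\item In {\rm (A1)} the assumption on $X(K)$ cannot be omitted. Over any
formally real field, the conic $x^2+y^2+z^2=0$ has no birational section
{\rm ([Ko], Remark 1.6)}, so it satisfies ${\bf BSP}$ trivially.
\item In {\rm (B2)} the assumption on $K^\times$ cannot be omitted. For the
Hahn series field $K=\Q_p((u^{\Q}))$, the restriction $G_K\to G_{\Q_p}$ is an
isomorphism. So $\PP\setminus\{0,1,\infty\}$ has the same sections over $K$
as over $\Q_p$, and by {\rm (B)} they are all geometric.
\end{enumerate}
\end{remark}

\section{Fields with finitely many $\ell$-th power classes}
We now drop smallness and perfectness. Let $\ell$ be a prime and let $K$
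contain a primitive $\ell$-th root of unity. Write $K(\ell)$ for the maximal
pro-$\ell$ Galois extension of $K$ and $G_K(\ell)$ for its Galois group.
By Kummer theory, a section $s$ of $G_{K(t)}(\ell)\to G_K(\ell)$ induces a
homomorphism
$$s^*:\ K(t)^\times\longrightarrow K^\times/K^{\times\ell}.$$
Call $s$ {\bf geometric modulo $\ell$} if there is a point $x\in\PP(K)$ such
that $s^*g$ is the class of $g(x)$ whenever $g(x)\neq 0,\infty$.

The following is a special case of the main theorem of [Po].

\begin{fact}\label{Pop}
If $K$ is a finite extension of $\Q_\ell$ containing the $\ell$-th roots of
unity, then every section of $G_{K(t)}(\ell)\to G_K(\ell)$ is geometric
modulo $\ell$.
\end{fact}

\begin{theorem}\label{minimal}
Let $K$ be an infinite field containing a primitive $\ell$-th root of unity,
with $1<(K^\times:K^{\times\ell})<\infty$. Then all sections of
$G_{K(t)}(\ell)\to G_K(\ell)$ are geometric modulo $\ell$ iff $K$ is
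isomorphic to a finite extension of $\Q_\ell$, or $\ell=2$ and $K\cong\R$.
\end{theorem}
\pf `$\Leftarrow$': By Fact \ref{Pop}, only $K=\R$ remains. Here the image of
a section is generated by an involution, whose fixed field is euclidean. So
$s^*$ is the sign map of an ordering of $\R(t)$. Every such ordering is given
by the signs of functions on one side of a point of $\PP(\R)$.

`$\Rightarrow$': We begin with a remark. Let $E/K$ be an extension linearly
disjoint from $K(\ell)$. Suppose that
\begin{equation}\label{onto}
(LE)^\times=L^\times\cdot(LE)^{\times\ell}\quad
\mbox{for all finite subextensions $L$ of }K(\ell)/K.
\end{equation}
Then every element of $K(\ell)E$ is an $\ell$-th power there. Hence
$K(\ell)E=E(\ell)$, and $G_E(\ell)\to G_K(\ell)$ is an isomorphism.

The group $G_K(\ell)$ is finitely generated, and so are its open subgroups.
Thus $L^\times/L^{\times\ell}$ is finite for each $L$ as above, and
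(\ref{onto}) holds for every ultrapower $E=K^*$. A non-principal ultrafilter
$\UU$ on $\PP(K)$ therefore gives a section
$$s:\ G_K(\ell)\cong G_{K^*}(\ell)\longrightarrow G_{K(t)}(\ell),$$
for which $s^*g$ is the class of $g(z)$.

Give $\PP(K)$ the $PGL_2(K)$-invariant topology generated by the sets
$$O(g)=\{y\in\PP(K)\mid g(y)\in K^{\times\ell}\},\qquad g\in K(t)^\times.$$
If $s$ is geometric modulo $\ell$ at $x$, then $\UU$ converges to $x$. So the
topology is quasi-compact. To separate $y\neq y'$, take
$c\in K^\times\setminus K^{\times\ell}$ and $g$ with $g(y)=1$ and $g(y')=c$,
and use $O(g)$ and $O(g/c)$. By Lemma \ref{recognize}, $K$ is a local field.
Our assumptions exclude $\C$, and they exclude $\R$ unless $\ell=2$.

It remains to exclude a non-archimedean $K$ of residue characteristic
$\neq\ell$. Let $E=K(\alpha)$ be the unramified extension of some prime
degree $\neq\ell$. For $L$ as above, both $L^\times/L^{\times\ell}$ and
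$(LE)^\times/(LE)^{\times\ell}$ have order $\ell^2$. The first injects into
the second, since $[LE:L]$ is prime to $\ell$. So (\ref{onto}) holds for $E$.
By Hensel's lemma it also holds for $E'=\bigcup_nE((u^{1/\ell^n}))$.

The embedding $K(t)\to E'$, $t\mapsto\alpha+u$, now gives a section $s$.
For this section, $s^*g$ is the class of $g(\alpha)$ whenever
$g(\alpha)\neq0,\infty$. Given any $x\in\PP(K)$, weak approximation provides
$g\in K(t)$ with $g(x)=1$ and $g(\alpha)=c$. Hence $s$ is not geometric
modulo $\ell$. $\Box$

\section{Local fields of positive characteristic}
The fields $\F_q((u))$ are covered neither by [Ko] nor by Theorem \ref{main}.
Over them, a section does not even force the existence of a point. The
freedom in the residue field which we use also underlies the examples of
[EF].

\begin{proposition}
Let $K=\F_q((u))$. If a complete curve $X/K$ has good reduction, then
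$G_{K(X)}\to G_K$ has a section. In particular, there are curves of genus
$>1$ for which $G_{K(X)}\to G_K$ and $\pi_1(X)\to G_K$ split, but which have
no point over the perfect hull of $K$ or over its completion.
\end{proposition}
\pf Let $p=char\,K$, and let $X_0/\F_q$ be the special fibre of a smooth
proper model of $X$. Its generic point defines a discrete valuation on
$K(X)$ with uniformizer $u$ and residue field $\F_q(X_0)$. Choose
$\gamma\in G_{\F_q(X_0)}$ lifting the Frobenius of $\F_q$, and let $k$ be its
fixed field. Then $G_k\to G_{\F_q}$ is an isomorphism. Let $F$ be the
unramified extension of the henselisation of $K(X)$ with residue field $k$.

A finite extension of $K$ inside $F$ has ramification index and residue
degree $1$, so it is trivial. Hence $G_F\to G_K$ is surjective. The maximal
tamely ramified extension of $F$ is generated by $\overline{\F}_q$ and the
roots of $u$ of order prime to $p$. It therefore lies in $FK^{sep}$, and the
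kernel of $G_F\to G_K$ is a pro-$p$ group. As $cd_p\,G_K\leq 1$, this
surjection splits ([Se], I.3.4 and II.2.2). Since $G_F\subseteq G_{K(X)}$,
this proves the first statement.

For the second, let $X_0$ be a curve of genus $>1$ without rational points;
such curves exist over every finite field. Let $X$ be the generic fibre of
any smooth proper deformation of $X_0$ over $\F_q[[u]]$. The perfect hull of
$K$ and its completion have residue field $\F_q$. A point of $X$ over either
field would reduce to a point of $X_0(\F_q)$. $\Box$

\end{document}
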